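\documentclass[letterpaper,11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\cG}{\mathcal G}
\newcommand{\conv}{\operatorname{conv}}

\title{On the geometric criteria for zero-freeness\\ of the independence polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The independence polynomial $Z_G(\lambda)$ counts the independent sets of a
graph $G$ by size. Bencs, Csikv\'ari, Srivastava and Vondr\'ak gave two
geometric criteria, in terms of the map $z\mapsto\lambda/(1+z)^d$, which
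guarantee that $Z_G(\lambda)\ne0$ for all graphs of maximum degree at most
$d+1$.

We give a short, self-contained proof of both criteria. It rests on one
explicit convex combination, which shows that the segment from the origin to a
geometric mean of complex numbers meets their convex hull. This replaces both
the relaxed recurrence and the analysis of the tangents of an iterated curve in
the original proof. We also recover, each in a few lines, the four zero-free
regions that were derived from the criteria. One of these is the region in
Sokal's conjecture, for which we obtain an explicit bound.
\end{abstract}

\section{Introduction}

The independence polynomial of a finite graph $G$, or the partition function of
the hard core model on $G$, is
\[
  Z_G(\lambda):=\sum_{I\subseteq V(G)\text{ independent}}\lambda^{|I|}.
\]
Fix an integer $d\ge2$, and let $\cG_{d+1}$ be the class of graphs of maximum
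degree at most $d+1$. We call $\lambda\in\CC$ \emph{zero-free} if
$Z_G(\lambda)\neq0$ for every $G\in\cG_{d+1}$.

\paragraph{Zero-free regions and algorithms}
One reason to look for such points is algorithmic. By the work of
Barvinok~\cite{Bar} and of Patel and Regts~\cite{PaR}, $Z_G(\lambda)$ can be
approximated on $\cG_{d+1}$ in deterministic polynomial time as soon as a
neighborhood of the segment $[0,\lambda]$ is zero-free.

\paragraph{Known results}
The disk $|\lambda|\le\lambda^*(d):=d^d/(d+1)^{d+1}$ is zero-free by results of
Shearer~\cite{She} and of Scott and Sokal~\cite{SS}. Peters and
Regts~\cite{PeR} proved Sokal's conjecture that a neighborhood of
$[0,\lambda_c(d))$ is zero-free, where $\lambda_c(d):=d^d/(d-1)^{d+1}$. Bencs
and Csikv\'ari~\cite{BC} found a further region in the right half-plane.

Bencs, Csikv\'ari, Srivastava and Vondr\'ak~\cite{BCSV} then gave a general
method. Their main result is a pair of criteria that involve only the
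univariate map
\[
  f(z):=\frac{\lambda}{(1+z)^d}.
\]
The first asks for a convex curve through $0$ that hides its own image under
$f$ from the point $-1$. The second asks, for $\Im\lambda>0$, that all iterated
images of the segment $[0,\lambda]$ stay in the closed upper half-plane. Both
go through a criterion for convex $f$-invariant sets. From them, \cite{BCSV}
derives Sokal's conjecture, two regions in the left half-plane, and one in the
right half-plane.

\subsection{Contributions}

We give simpler proofs of the two criteria
(Theorems~\ref{thm:curve} and~\ref{thm:iterated}) and of the convex criterion
behind them (Theorem~\ref{thm:convex}). Each theorem below carries the number
of the theorem in the arXiv version of~\cite{BCSV} that it reproves, and is at
least as strong. No result of~\cite{BCSV} is assumed. The original argument has
two substantial parts, and we replace both.

\paragraph{The convex criterion}
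The proof in~\cite{BCSV} relaxes the tree recurrence to fractional powers and
characterizes the relaxed recurrence in logarithmic coordinates. It then
compares the arithmetic and geometric means of two points by a second
derivative computation, and merges points two at a time. We instead write down
the required convex combination of all the points at once
(Lemma~\ref{lem:mean}). The criterion is an immediate consequence.

\paragraph{The iterated segment}
The proof in~\cite{BCSV} stops the iterated curve at a suitable time. It shows
that the resulting arc bounds a convex region by following its one-sided
tangents along the smooth pieces and across the corners. We need no information
about the shape of the curve. Two applications of Lemma~\ref{lem:mean} show that
one step of the recurrence preserves convexity (Lemma~\ref{lem:preserve}), and
the curve serves only to bound the convex sets generated from $\{0\}$.

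\paragraph{The zero-free regions}
All four regions of~\cite{BCSV} follow from Theorem~\ref{thm:convex} alone, by
pointwise estimates. For Sokal's conjecture and for the right half-plane, the
concavity of $\log\sin$ replaces the monotonicity arguments along image curves.
Theorem~\ref{thm:sokal} makes the region of~\cite{BCSV} explicit, and
Theorem~\ref{thm:critical} slightly enlarges its counterpart.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:rec} proves the
standard reduction from graphs to a recurrence. The criteria are proved in
Section~\ref{sec:criteria}, and a reader interested only in them can stop there.
Sections~\ref{sec:sokal}--\ref{sec:right} treat the four regions and may be
read in any order.

\subsection{Related work}

The closest work is~\cite{BCSV}, which contains the only earlier proof of the
criteria that we know of. We owe to it the idea of comparing geometric and
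arithmetic means. The two-point case of Lemma~\ref{lem:mean} is contained in
Lemma~4.2 of that paper, and the general case is implicit there, so our
contribution to that lemma is its proof. The notion of covering and the short
deduction of Theorem~\ref{thm:curve} from Theorem~\ref{thm:convex} are also
taken from~\cite{BCSV}. The invariant sets in
Sections~\ref{sec:sokal}--\ref{sec:right} are the ones used there, or close
variants of them.

The reduction in Section~\ref{sec:rec} is due to Scott and Sokal~\cite{SS} and
Weitz~\cite{Wei}; see also Bencs~\cite{Ben}. Circular sectors were used as
invariant sets in~\cite{PeR,BC}. Bencs, Buys and Peters~\cite{BBP} use convex
invariant sets for the limiting map $z\mapsto\Lambda e^{-z}$, which arises as
$d\to\infty$ and for which no comparison of means is needed. Bencs and
Buys~\cite{BB} extend the theorems of Shearer and of Peters and Regts to
hypergraphs.

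\section{Preliminaries}\label{sec:prelim}

\paragraph{Branch cuts and sectors}
We write $\iota$ for the imaginary unit, and use the principal branch of $\log$,
with $\arg z=\Im\log z\in(-\pi,\pi]$. The sector
\[
  \Sigma[a,b]:=\{\rho e^{\iota x}:\rho\ge0,\ a\le x\le b\}
\]
is convex when $b-a\le\pi$. A set $K\subseteq\CC$ is \emph{admissible} if it is
convex, $0\in K$, and $-1\notin K$. Since $Z_G(0)=1$, we assume throughout that
$\lambda\ne0$.

\paragraph{Three trigonometric facts}
These are needed only from Section~\ref{sec:sokal} on. Let $0<\beta<\pi$,
$z\in\Sigma[-\beta,\beta]$ and $\alpha=|\arg(1+z)|$. Then $\alpha<\beta$ and
\begin{equation}\label{eq:modulus}
  |f(z)|\le|\lambda|\,\frac{\sin^d(\beta-\alpha)}{\sin^d\beta}.
\end{equation}
Indeed, we may suppose that $\Im z\ge0$, and then
$|1+z|\sin(\beta-\alpha)=\Im\big(e^{\iota\beta}(1+\bar z)\big)\ge\sin\beta$.

Next, let $0<\psi<\pi/2$ and $u\ne0,-1$. Then
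\begin{equation}\label{eq:wedge}
  |\arg(1+u)|\le\psi\iff |u|\sin(|\arg u|-\psi)\le\sin\psi,
\end{equation}
since for $\Im u\ge0$ both sides say that
$\Im\big(e^{-\iota\psi}(1+u)\big)\le0$.

Finally, the concavity of $\log\sin$ gives
\begin{equation}\label{eq:sine}
  \sin^dx\,\sin y\le\sin^{d+1}\Big(\frac{dx+y}{d+1}\Big)
  \qquad\text{for }x,y\in(0,\pi).
\end{equation}

\section{The recurrence for the independence polynomial}\label{sec:rec}

Put $F(z_1,\dots,z_d):=\lambda/\prod_{j=1}^d(1+z_j)$. The following known lemma
is quoted without proof in~\cite{BCSV}. We prove it to keep the paper
self-contained. The telescoping product is the usual one (see~\cite{PeR}), and
a symmetry takes care of vertices of degree $d+1$.

\begin{lemma}[\cite{SS,Wei,Ben}]\label{lem:rec}
Suppose that $0\in S\subseteq\CC\setminus\{-1\}$ and $F(S^d)\subseteq S$. Then
$\lambda$ is zero-free.
\end{lemma}

\begin{proof}
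Let $T:=\{y\in S:1+y+z\ne0\text{ for all }z\in S\}$, so that $0\in T$. For
$z_1,\dots,z_{d+1}\in S$, consider
\[
  Q(z_1,\dots,z_{d+1}):=\lambda+\prod_{j=1}^{d+1}(1+z_j)
  =\big(1+z_{d+1}+F(z_1,\dots,z_d)\big)\prod_{j=1}^d(1+z_j).
\]
This is nonzero if $z_{d+1}\in T$, and hence, by symmetry, if any $z_j$ is in
$T$. Taking $z_1,\dots,z_d\in T$ and $z_{d+1}\in S$ arbitrary, we get
$F(T^d)\subseteq T$.

We show by induction on the order of $G\in\cG_{d+1}$ that
$Z_G=Z_G(\lambda)\ne0$, and that $R_{G,v}:=Z_G/Z_{G-v}-1$ lies in $T$ whenever
$\deg v\le d$. The graph with no vertices has $Z_G=1$. Otherwise, let $v$ be
any vertex, with neighbors $v_1,\dots,v_k$. Put $G_0:=G-v$ and
$G_j:=G_{j-1}-v_j$. As $v_j$ has degree at most $d$ in $G_{j-1}$, we have
$z_j:=R_{G_{j-1},v_j}\in T$. Set $z_j:=0$ for $k<j\le d+1$. Then
$Z_{G_0}=Z_{G_k}\prod_j(1+z_j)$, and so
\[
  Z_G=Z_{G_0}+\lambda Z_{G_k}=Q(z_1,\dots,z_{d+1})\,Z_{G_k}\ne0.
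\]
If $k\le d$, then also $R_{G,v}=F(z_1,\dots,z_d)\in T$.
\end{proof}

\section{The geometric criteria}\label{sec:criteria}

For a convex set, the hypothesis of Lemma~\ref{lem:rec} only has to be checked
when all $d$ variables are equal.

\begin{theorem}\label{thm:convex}
If there is an admissible set $S$ with $f(S)\subseteq S$, then $\lambda$ is
zero-free.
\end{theorem}

The proof, like everything else in this section, rests on the following lemma.

\begin{lemma}\label{lem:mean}
Let $w=\sum_j\alpha_jw_j$ be a convex combination of complex numbers
$w_1,\dots,w_n$ whose imaginary parts differ pairwise by less than $\pi$. Then
$ce^{w}\in\conv\{e^{w_1},\dots,e^{w_n}\}$ for some $c\in(0,1]$.
\end{lemma}

\begin{proof}
Subtracting $w$ from every $w_j$, we may assume that $w=0$. Write
$w_j=x_j+\iota\theta_j$. Then $\sum_j\alpha_jx_j=\sum_j\alpha_j\theta_j=0$, and
the $\theta_j$ lie in an interval of length less than $\pi$ that contains $0$.
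Recall that $\theta\cot\theta\le1\le\theta/\sin\theta$ for $|\theta|<\pi$,
where both functions are read as $1$ at $\theta=0$. Hence the nonnegative
weights
\[
  p_j:=\alpha_j\,e^{-x_j}\,\frac{\theta_j}{\sin\theta_j}
\]
satisfy
\[
  \sum_jp_j\ge\sum_j\alpha_j(1-x_j)=1,\qquad
  \sum_jp_je^{w_j}=\sum_j\alpha_j(\theta_j\cot\theta_j+\iota\theta_j)
  =\sum_j\alpha_j\theta_j\cot\theta_j\le1.
\]
The convex combination $c:=\sum_jp_je^{w_j}\big/\sum_jp_j$ is therefore real
and at most $1$. It is positive, because $1$ and all the $e^{w_j}$ lie in one
open half-plane bounded by a line through $0$.
\end{proof}

For $K\subseteq\CC\setminus\{-1\}$, define
\[
  \Phi(K):=\{cf(z):z\in K,\ 0\le c\le1\}.
\]

\begin{corollary}\label{cor:mean}
Let $K$ be admissible, and let $w$ be a convex combination of numbers
$\log(1+z_j)$ with $z_j\in K$. Then $\lambda e^{-dw}\in\Phi(K)$.
\end{corollary}

\begin{proof}
The convex set $1+K$ contains $1$ but not $0$, so it misses $(-\infty,0]$. The
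arguments of any two of its points thus differ by less than $\pi$, since
otherwise the segment joining them would meet this half-line. By
Lemma~\ref{lem:mean}, $ce^w=1+z$ for some $z\in K$ and $c\in(0,1]$. Hence
$\lambda e^{-dw}=c^df(z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convex}]
Corollary~\ref{cor:mean}, with all weights equal to $1/d$, gives
$F(S^d)\subseteq\Phi(S)$. Since $S$ is convex and contains $0$ and $f(S)$, we
have $\Phi(S)\subseteq S$. Now apply Lemma~\ref{lem:rec}.
\end{proof}

The two geometric criteria come from looking at the plane from the point $-1$.

\begin{definition}
For $y,z\ne-1$, we say that $z$ is \emph{covered} by $y$ if $1+z=s(1+y)$ for
some real $s\ge1$. (In~\cite{BCSV} this is called $-1$-covered.) A point is
covered by a set if it is covered by some point of that set. A point of a set
$K$ is \emph{visible} in $K$ if no other point of $K$ covers it.
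\end{definition}

With $s$ as above we have $f(z)=s^{-d}f(y)$. Thus
\begin{equation}\label{eq:cover}
  z\text{ is covered by }y\quad\Longrightarrow\quad f(z)\in[0,f(y)].
\end{equation}

\begin{theorem}[First criterion]\label{thm:curve}
Let $0\in C\subseteq\CC\setminus\{-1\}$. Suppose that $C$ covers every point of
$f(C)$, and every point of every segment with both ends in $C$. Then $\lambda$
is zero-free.
\end{theorem}

In~\cite{BCSV}, $C$ is in addition a curve along which $\arg(1+z)$ increases,
and each chord has to be covered by the arc between its ends.

\begin{proof}
Let $S$ be the set of points covered by $C$. Then $0\in S$ and $-1\notin S$.
For $y_1,y_2\in C$ and $s_1,s_2\ge1$, a convex combination of $s_1(1+y_1)$ and
$s_2(1+y_2)$ has the form $s(1+y)$ with $s\ge1$ and $y\in[y_1,y_2]$. As $C$
covers $y$, it follows that $S$ is convex. Since $f(C)\subseteq S$,
\eqref{eq:cover} gives $f(S)\subseteq S$, and Theorem~\ref{thm:convex} applies.
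\end{proof}

\begin{theorem}[Second criterion]\label{thm:iterated}
Let $\Im\lambda>0$. Put $h(t):=t\lambda$ for $0\le t\le1$, and
$h(t):=f(h(t-1))$ for $t>1$. If $h(t)$ is defined and $\Im h(t)\ge0$ for all
$t\ge0$, then $\lambda$ is zero-free.
\end{theorem}

To prove this, write $\varphi:=\arg\lambda\in(0,\pi)$, and consider the wedge
\begin{equation}\label{eq:W}
  W:=\{z\ne-1:0\le\arg(1+z)\le\varphi/d\}.
\end{equation}
The point is that $\Phi$ preserves convexity inside $W$.

\begin{lemma}\label{lem:preserve}
If $K\subseteq W$ is admissible, then $\Phi(K)$ is an admissible subset of
$\Sigma[0,\varphi]$.
\end{lemma}

\begin{proof}
For $y\in W$, the number $\log\lambda-d\log(1+y)$ has imaginary part in
$[0,\varphi]$, and so equals $\log f(y)$. Hence
$0\in\Phi(K)\subseteq\Sigma[0,\varphi]$, and in particular $-1\notin\Phi(K)$.

As $\Phi(K)$ is the union of the segments $[0,f(y)]$, it is convex provided it
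contains each $z\in[f(y_1),f(y_2)]$ with $y_1,y_2\in K$. This is clear if
$f(y_1)$ and $f(y_2)$ have the same argument. Otherwise, let $u$ be the convex
combination of $\log f(y_1)$ and $\log f(y_2)$ with $\Im u=\arg z$. By
Corollary~\ref{cor:mean}, $e^u\in\Phi(K)$. By Lemma~\ref{lem:mean}, the segment
$[f(y_1),f(y_2)]$ contains $ce^u$ for some $c\in(0,1]$. Its only point of
argument $\Im u$ is $z$, so $z=ce^u\in\Phi(K)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iterated}]
Let $\Gamma:=h([0,\infty))$. This set avoids $-1$, contains $[0,\lambda]$, and
satisfies $f(\Gamma)\subseteq\Gamma$. It is connected, since $h(1)=f(h(0))$
makes $h$ continuous. As $\Gamma$ lies in the closed upper half-plane,
$\arg(1+z)$ is continuous and nonnegative on $\Gamma$. This function vanishes at
$0$. It takes no value in $(\varphi/d,(\varphi+\pi)/d)$, because such a value
would give $\Im f(z)<0$. Therefore $\Gamma\subseteq W$.

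Let $K_0:=\{0\}$ and $K_{n+1}:=\Phi(K_n)$. We claim that
\begin{quote}
\emph{each $K_n$ is a compact admissible subset of $\Sigma[0,\varphi]$ whose
visible points lie in $\Gamma$.}
\end{quote}
The claim proves the theorem. Indeed, $K_0\subseteq K_1$ and $\Phi$ is
monotone, so the sets $K_n$ increase. Their union is then admissible and
$f$-invariant, and Theorem~\ref{thm:convex} applies.

The claim is clear for $n=0$; assume it for $n$. By compactness, every point of
$K_n$ is covered by a visible one, which lies in $\Gamma\subseteq W$. Hence
$K_n\subseteq W$. By Lemma~\ref{lem:preserve}, the compact set $K_{n+1}$ is an
admissible subset of $\Sigma[0,\varphi]$.

Let $z$ be visible in $K_{n+1}$. By~\eqref{eq:cover} we can write $z=cf(y)$,
where $c\in[0,1]$ and $y$ is visible in $K_n$, so that $y\in\Gamma$. If $c=1$,
then $z\in f(\Gamma)\subseteq\Gamma$. If $c=0$ or $y=0$, then
$z\in[0,\lambda]\subseteq\Gamma$.

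In the remaining case, $0<c<1$ and $y\ne0$, we show that the triangle with
vertices $0$, $\lambda=f(0)$ and $f(y)$ would hide $z$. The only visible real
point of $K_n$ is $0$, so $\arg(1+y)>0$ and $0\le\arg f(y)<\varphi$.
Consequently $-1=a\lambda+bf(y)$ with $a\ge0$ and $b$ real. For small
$\varepsilon>0$, the point
\[
  (1-\varepsilon)z+\varepsilon(-1)
  =\varepsilon a\,\lambda+\big((1-\varepsilon)c+\varepsilon b\big)f(y)
\]
lies in the triangle, and hence in the convex set $K_{n+1}$. It covers $z$ and
differs from $z$, a contradiction.
\end{proof}

\section{An explicit form of the Sokal conjecture}\label{sec:sokal}

Our first application uses the intersection of two sectors, with apexes at $0$
and $-1$.

\begin{theorem}\label{thm:sokal}
Let $\lambda=re^{\iota\theta}$, and let $\psi>0$ be such that
$\beta:=d\psi+|\theta|\le\pi/2$. If
\begin{equation}\label{eq:sokal}
  0<r\le\frac{\sin\psi\,\sin^d\beta}{\sin^{d+1}(\beta-\psi)},
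\end{equation}
then $\lambda$ is zero-free. In particular, for every $r_0\in(0,\lambda_c(d))$
there is an $\varepsilon>0$ such that $re^{\iota\theta}$ is zero-free whenever
$0<r\le r_0$ and $|\theta|\le\varepsilon$.
\end{theorem}

\begin{proof}
We apply Theorem~\ref{thm:convex} to the admissible set
$S:=\{z\in\Sigma[-\beta,\beta]:|\arg(1+z)|\le\psi\}$. For $z\in S$, put
$\alpha:=|\arg(1+z)|$ and $\gamma:=|\arg f(z)|$. Then
$\gamma\le|\theta|+d\alpha\le\beta$. By~\eqref{eq:wedge}, it remains to check
that $|f(z)|\sin(\gamma-\psi)\le\sin\psi$. This is clear if $\gamma\le\psi$.
Otherwise \eqref{eq:modulus} and~\eqref{eq:sine} give
\[
  |f(z)|\sin(\gamma-\psi)
  \le r\,\frac{\sin^d(\beta-\alpha)\,\sin(|\theta|+d\alpha-\psi)}{\sin^d\beta}
  \le r\,\frac{\sin^{d+1}(\beta-\psi)}{\sin^d\beta}\le\sin\psi.
\]

When $\theta=0$, the bound in~\eqref{eq:sokal} tends to $\lambda_c(d)$ as
$\psi\downarrow0$. Fix $\psi<\pi/(2d)$ for which it exceeds $r_0$. By
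continuity, it still exceeds $r_0$ when $|\theta|$ is small.
\end{proof}

\section{The zero-free region near the critical point}\label{sec:critical}

Near $-\lambda^*(d)$ a circular sector suffices. The estimates are essentially
those that~\cite{BCSV} makes along the curve $h$.

\begin{theorem}\label{thm:critical}
Let $0<\theta\le\cos^{-1}\frac1{d+1}$, and put
$x:=4(d+1)\sin^2(\theta/2)/d^2$. If $r\le\frac d2\log(1+x)$, then
$\lambda=-\lambda^*(d)\,e^{r-\iota\theta}$ is zero-free.
\end{theorem}

The hypotheses in~\cite{BCSV} include $\theta\le\cos^{-1}\frac1{d+1/2}$ and
$r\le\frac d2\cdot\frac{x}{1+x}$, and so imply ours.

\begin{proof}
Put $\tau:=1/(d+1)$, so that $\lambda^*(d)=\tau(1-\tau)^d$. We apply
Theorem~\ref{thm:convex} to $S:=\{z\in\Sigma[0,\pi-\theta]:|z|\le\tau\}$. Let
$z\in S$. Since $|z|\le\tau\le\cos\theta$,
\[
  |1+z|^2\ge1-2|z|\cos\theta+|z|^2\ge1-2\tau\cos\theta+\tau^2=(1-\tau)^2(1+x).
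\]
Hence $|f(z)|\le\tau e^r(1+x)^{-d/2}\le\tau$. Moreover,
$0\le d\arg(1+z)\le d\sin^{-1}\tau\le d\pi\tau/2<\pi-\theta$. As
$\arg\lambda=\pi-\theta$, this gives $f(z)\in\Sigma[0,\pi-\theta]$.
\end{proof}

\section{The zero-free region near the imaginary axis}\label{sec:imaginary}

Here we use the set of points covered by the part of the ray through $\lambda$
that lies in the wedge~\eqref{eq:W}. The function $k$ below and its derivative
also appear in~\cite{BCSV}.

\begin{theorem}\label{thm:imaginary}
Let $\pi/2\le\varphi<\pi$ and
$\psi^*:=\max\big\{0,\frac{(2-1/d)\varphi-\pi}{d+1}\big\}$. Then
$\lambda=re^{\iota\varphi}$ is zero-free whenever
\[
  0<r\le\frac{\sin(\varphi/d)\,\sin^d\varphi}
  {\sin\big((1-1/d)\varphi-d\psi^*\big)\,\sin^d(\varphi-\psi^*)}.
\]
\end{theorem}

\begin{proof}
For $0\le\alpha\le\varphi/d$, let
$k(\alpha):=\sin^d(\varphi-\alpha)\sin\big((1-1/d)\varphi-d\alpha\big)$. Then
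\[
  k'(\alpha)=-d\sin^{d-1}(\varphi-\alpha)\,
  \sin\big((2-1/d)\varphi-(d+1)\alpha\big).
\]
The last angle decreases from a value below $2\pi$ to
$(1-2/d)\varphi\in[0,\pi)$, and exceeds $\pi$ exactly when $\alpha<\psi^*$. So
the maximum of $k$ is $k(\psi^*)\ge k(0)>0$.

We apply Theorem~\ref{thm:convex} to $S:=\Sigma[0,\varphi]\cap W$. For $z\in S$
and $\alpha:=\arg(1+z)$, we have $\arg f(z)=\varphi-d\alpha\in[0,\varphi]$.
By~\eqref{eq:modulus},
\[
  |f(z)|\sin\big(\arg f(z)-\varphi/d\big)
  \le\frac{r\max\{k(\alpha),0\}}{\sin^d\varphi}
  \le\frac{r\,k(\psi^*)}{\sin^d\varphi}\le\sin(\varphi/d).
\]
Thus $f(z)\in S$ by~\eqref{eq:wedge}.
\end{proof}

\section{The zero-free region in the right half-plane}\label{sec:right}

We first describe the region. For $0<\theta<\pi/2$ and $0\le x\le\theta$, put
\[
  \eta:=\frac{\pi/2-\theta}{d},\qquad
  D_\theta(x):=\frac{\sin(x-\eta)}{\sin\eta}-\sin\theta\,\cot\frac{\theta+x}{d}.
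\]
The function $D_\theta$ is strictly increasing, and $D_\theta(0)<0$. Also,
$D_\theta(\theta)/\sin\theta=\cot\eta-\cot\theta-\cot(2\theta/d)$ increases
strictly from $-\infty$ to $\infty$ with $\theta$. Let $\theta_d$ be its zero,
and define
\[
  \beta:=\begin{cases}
    \theta&\text{if }0<\theta\le\theta_d,\\
    \text{the zero of $D_\theta$ in $(0,\theta)$}&\text{if }\theta_d<\theta<\pi/2,\\
    0&\text{if }\theta=\pi/2.
  \end{cases}
\]
On taking reciprocals, the equation $D_\theta(x)=0$ becomes
\[
  \frac{\tan((\theta+x)/d)}{\sin\theta}=\frac{\tan\eta}{\sin x-\cos x\tan\eta}.
\]
So $\theta_d$ is the threshold of the same name in~\cite{BCSV}, and for
$\theta>\theta_d$ our $\beta$ is the angle called $\beta^*$ there.

\begin{theorem}\label{thm:right}
If $0<\theta\le\pi/2$ and $0<r\le\tan((\theta+\beta)/d)/\sin\theta$, then
$\lambda=re^{\iota\theta}$ is zero-free.
\end{theorem}

\begin{proof}
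We apply Theorem~\ref{thm:convex} to the admissible set
\[
  S:=\{z\in\Sigma[-\beta,\pi/2]:|z|\le r,\ \Im z\le r\sin\theta\}.
\]
Let $z\in S$ and $\alpha:=|\arg(1+z)|$. Since $\Re z\ge0$, we have
$|f(z)|\le r$.

If $\Im z\ge0$, then $\tan\alpha\le\Im z\le r\sin\theta\le\tan((\theta+\beta)/d)$.
Hence $\arg f(z)=\theta-d\alpha\in[-\beta,\theta]$, and so $f(z)\in S$.

If $\Im z<0$, then $\beta>0$, so $\theta<\pi/2$. From $D_\theta(\beta)\le0$ and
the bound on $r$ we get $r\sin(\beta-\eta)\le\sin\eta$. As $|z|\le r$ and
$|\arg z|\le\beta$, \eqref{eq:wedge} gives $\alpha\le\eta$. Hence
$\arg f(z)=\theta+d\alpha\in[\theta,\pi/2]$. Finally,
$z\in\Sigma[-\theta,\theta]$, so \eqref{eq:modulus} and~\eqref{eq:sine} yield
\[
  \Im f(z)\le r\,\frac{\sin^d(\theta-\alpha)\,\sin(\theta+d\alpha)}{\sin^d\theta}
  \le r\sin\theta.
\]
Again $f(z)\in S$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bar}
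{\sc Barvinok, A.}
\emph{Combinatorics and Complexity of Partition Functions}.
Algorithms and Combinatorics 30, Springer, 2016.

\bibitem{Ben}
{\sc Bencs, F.}
On trees with real-rooted independence polynomial.
\emph{Discrete Math. 341}, 12 (2018), 3321--3330.

\bibitem{BB}
{\sc Bencs, F., and Buys, P.}
Optimal zero-free regions for the independence polynomial of bounded degree
hypergraphs.
\emph{Random Structures \& Algorithms} (2025). arXiv:2306.00122.

\bibitem{BBP}
{\sc Bencs, F., Buys, P., and Peters, H.}
The limit of the zero locus of the independence polynomial for bounded degree
graphs, 2021. arXiv:2111.06451.

\bibitem{BC}
{\sc Bencs, F., and Csikv\'ari, P.}
Note on the zero-free region of the hard-core model, 2018. arXiv:1807.08963.

\bibitem{BCSV}
{\sc Bencs, F., Csikv\'ari, P., Srivastava, P., and Vondr\'ak, J.}
On complex roots of the independence polynomial.
In \emph{Proceedings of the 2023 ACM-SIAM Symposium on Discrete Algorithms
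(SODA)}, pp.~675--699. arXiv:2204.04868.

\bibitem{PaR}
{\sc Patel, V., and Regts, G.}
Deterministic polynomial-time approximation algorithms for partition functions
and graph polynomials.
\emph{SIAM J. Comput. 46}, 6 (2017), 1893--1919.

\bibitem{PeR}
{\sc Peters, H., and Regts, G.}
On a conjecture of Sokal concerning roots of the independence polynomial.
\emph{Michigan Math. J. 68}, 1 (2019), 33--55.

\bibitem{SS}
{\sc Scott, A.~D., and Sokal, A.~D.}
The repulsive lattice gas, the independent-set polynomial, and the Lov\'asz
local lemma.
\emph{J. Stat. Phys. 118}, 5--6 (2005), 1151--1261.

\bibitem{She}
{\sc Shearer, J.~B.}
On a problem of Spencer.
\emph{Combinatorica 5}, 3 (1985), 241--245.

\bibitem{Wei}
{\sc Weitz, D.}
Counting independent sets up to the tree threshold.
In \emph{Proceedings of the 38th ACM Symposium on Theory of Computing (STOC)}
(2006), pp.~140--149.

\end{thebibliography}

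\end{document}
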